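\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Semismall perturbations and nonnegative solutions of parabolic
equations:\\ a short proof of the integral representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mendez-Hernandez and Murata proved that, when $1$ is a semismall perturbation
of an elliptic operator on a domain $D$, each nonnegative solution $u$ of the
associated parabolic equation in $D\times(0,T)$ is represented uniquely by an
initial measure and a lateral measure on the elliptic Martin boundary. We give
a short proof. If $G$ is the Green operator, then
$Gu(t)+\int_0^t u(r)\,dr$ is superharmonic, and its Riesz--Martin measure is
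the distribution function in time of the measure representing $u$. No
parabolic Martin compactification or classification of minimal parabolic
solutions is needed. We also reprove the existence of the boundary kernel,
semi-intrinsic ultracontractivity, and the representation in
$D\times(-\infty,0)$.
\end{abstract}

\section{Introduction}

The subject of this paper is the cone of nonnegative solutions of
\begin{equation}\label{eq}
(\partial_t+L)u=0\quad\text{in }D\times I,
\end{equation}
where $L$ is an elliptic operator on a noncompact domain $D$, and $I$ is either
$(0,T)$, $0<T\le\infty$, or $(-\infty,0)$.

Murata \cite{Mu07} described this cone in terms of the elliptic Martin boundary
when the heat kernel is intrinsically ultracontractive. Mendez-Hernandez and
Murata \cite{MM} obtained the same description under the weaker condition
[SSP] below. Our purpose is to give simpler proofs of their four main theorems,
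with the same hypotheses and conclusions.

We begin with the setting. Let $M$ be a connected separable smooth
$n$-manifold with a continuous Riemannian metric and Riemannian measure $\nu$.
On a noncompact domain $D\subset M$ consider
\[
Lu=-m^{-1}\operatorname{div}(mA\nabla u)+Vu .
\]
Here $m>0$ is measurable, with $m$ and $m^{-1}$ locally bounded; $A$ is a
measurable symmetric section of $\operatorname{End}(TM)$, locally bounded and
locally uniformly positive on $D$; and $V\in L^p_{\rm loc}(D)$ is real, with
$p>\max(n/2,1)$. We write $dx$ for $m(x)\,d\nu(x)$. The form
$\int_D(\langle A\nabla u,\nabla u\rangle+Vu^2)\,dx$ on $C_0^\infty(D)$ is
assumed to be bounded below in $L^2=L^2(D,dx)$. Its closure defines a
selfadjoint operator $L_D$, and we put $\lambda_0=\inf\operatorname{spec}L_D$.
The minimal fundamental solution $p(x,y,t)$ is the kernel of $e^{-tL_D}$; we
set $p=0$ for $t\le0$. Solutions are continuous weak solutions, and measures
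are nonnegative.

Fix $a<\lambda_0$ and $x^0\in D$. Let $G$ be the Green function of $L-a$. Let
$D^*=D\cup\partial_MD$ be the corresponding Martin compactification, and
$\partial_mD$ the minimal boundary. The first of the following conditions says
that $1$ is a semismall perturbation \cite{Mu97}. The second is semi-intrinsic
ultracontractivity \cite{BD}.

\medskip\noindent
{\bf [SSP]} Given $\varepsilon>0$, there is a compact set $K\subset D$ with
\[
\int_{D\setminus K}G(x^0,z)G(z,y)\,dz\le\varepsilon\,G(x^0,y),
\qquad y\in D\setminus K.
\]

\noindent
{\bf [SIU]} The operator $L_D$ has a normalized positive eigenfunction $\phi_0$
with eigenvalue $\lambda_0$. Given $t>0$ and a compact set $K\subset D$, there
are $c_1,c_2>0$ with
\[
c_1\phi_0(x)\phi_0(y)\le p(x,y,t)\le c_2\phi_0(x)\phi_0(y),
\qquad x\in K,\ y\in D.
\]

The theorems of \cite{MM} are as follows; Theorem \ref{T3} is the principal one.

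\begin{Thm}\label{T1}
If [SSP] holds, then so does [SIU].
\end{Thm}

\begin{Thm}\label{T2}
Suppose that [SSP] holds. For every $\xi\in\partial_MD$ the limit
\[
q(x,\xi,t)=\lim_{D\ni y\to\xi}\frac{p(x,y,t)}{\phi_0(y)}
\]
exists, locally uniformly in $(x,t)\in D\times\R$. The function $q$ is
continuous on $D\times\partial_MD\times\R$, positive for $t>0$ and zero for
$t\le0$. Each $q(\cdot,\xi,\cdot)$ solves \eqref{eq} in $D\times\R$.
\end{Thm}

\begin{Thm}\label{T3}
Suppose that [SSP] holds, and let $I=(0,T)$, $0<T\le\infty$. Every nonnegative
solution of \eqref{eq} has the form
\begin{equation}\label{rep}
u(x,t)=\int_Dp(x,y,t)\,d\mu(y)
+\int_{\partial_MD\times[0,t)}q(x,\xi,t-s)\,d\lambda(\xi,s)
\end{equation}
for exactly one pair consisting of a Borel measure $\mu$ on $D$ and a Borel
measure $\lambda$ on $\partial_MD\times[0,T)$ carried by
$\partial_mD\times[0,T)$. Conversely, such a pair defines a nonnegative solution
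whenever both integrals are finite at $x=x^0$ for all $t\in I$.
\end{Thm}

\begin{Thm}\label{T4}
Suppose that [SSP] holds, and let $I=(-\infty,0)$. Every nonnegative solution of
\eqref{eq} has the form
\begin{equation}\label{anc}
u(x,t)=\alpha e^{-\lambda_0t}\phi_0(x)
+\int_{\partial_MD\times(-\infty,t)}q(x,\xi,t-s)\,d\lambda(\xi,s)
\end{equation}
for exactly one pair consisting of a number $\alpha\ge0$ and a Borel measure
$\lambda$ on $\partial_MD\times I$ carried by $\partial_mD\times I$. Conversely,
such a pair defines a nonnegative solution whenever the integral is finite at
$x=x^0$ for all $t\in I$.
\end{Thm}

The proof of Theorem \ref{T3} in \cite{MM} starts from an abstract parabolic
representation theorem \cite{Mu07}, based on Choquet's theorem. It then
identifies the parabolic Martin compactification and determines its minimal
points, using Laplace transforms and the elliptic Martin theorem. A further
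extension argument handles $T<\infty$. I know of no other proof in this
generality.

Here the elliptic theorem is applied directly. With $a=0$, put
\[
Hu(t)=Gu(t)+\int_0^tu(r)\,dr,\qquad u(t)=u(\cdot,t).
\]
The proof consists of three observations.
\begin{enumerate}
\item If $u$ is a nonnegative solution, then $Hu(t)$ is superharmonic, and its
increments in $t$ are nonnegative harmonic functions.
\item $H$ sends the parabolic kernel with pole $(y,s)$ to $1_{\{t>s\}}$ times the
elliptic kernel with pole $y$.
\item $Hu$ determines $u$, by Tonelli's theorem.
\end{enumerate}
Thus existence, uniqueness and concentration on the minimal boundary are all
inherited from the elliptic theorem, for finite and infinite $T$ alike.
Theorem \ref{T1} follows from Theorem \ref{T2} by compactness of $D^*$, which
reverses the order in \cite{MM}.

Several ingredients have earlier sources. Studying a parabolic solution through
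its Green potential is a familiar method for uniqueness and trace problems, and
I do not claim the expression $Hu$ as new; see Pierre \cite{Pie},
Dahlberg--Kenig \cite{DK}, and the weak-dual formulation of Chan,
G\'omez-Castro and V\'azquez \cite{CGV}. Related representation theorems are due
to Hui--Chou \cite{HC}, for the heat equation in smooth cylinders, and to
Armstrong--Bogdan--Rutkowski \cite{ABR}, for the fractional Laplacian in
Lipschitz sets. Both \cite{MM} and \cite{ABR} obtain the boundary kernel from
uniform integrability of ratios of Green functions, as we do. Its relation
\eqref{law} to the elliptic kernel is an instance of the representation of
excessive measures by entrance laws (cf.\ \cite{GG}). The two lemmas of Section 2
are essentially known \cite{Mu97,Pi99}, and Lemma \ref{doe} is Doeblin's
classical argument. We prove all three.

Section 2 lists the classical facts that we quote and contains the only direct
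uses of [SSP]. Theorems \ref{T1} and \ref{T2} are proved in Section 3,
Theorem \ref{T3} in Section 4, and Theorem \ref{T4} in Section 5.

\section{Elliptic Martin kernels}

Replacing $L$ by $L-a$ multiplies $u$, $p$, $q$ by $e^{at}$ and
$d\lambda(\xi,s)$ by $e^{as}$. We therefore take $a=0<\lambda_0$ from now on.
Write $P_t$ and $G$ for the integral operators with kernels $p(x,y,t)$ and
$G(x,y)$. Then $G=\int_0^\infty P_r\,dr$, so on nonnegative functions
\begin{equation}\label{split}
G=\int_0^tP_r\,dr+P_tG,\qquad P_tG=GP_t .
\end{equation}
The words harmonic and superharmonic refer to $L$.

We use four standard facts, none of which involves [SSP]. For (A) and (B) see
\cite{Ar,IM}. For (C) and (D) see \cite{Ma,HH,Br,Mu90}; the usual transform by a
positive harmonic function reduces them to the case $V=0$.

\medskip\noindent
{\bf (A)} Let $W\subset D$ be a domain and $J$ an open interval. If $K\subset W$
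and $J'\subset J$ are compact and $\max J'<t\in J$, then all nonnegative solutions
in $W\times J$ satisfy Harnack's inequality
\[
\sup_{K\times J'}u\le C\inf_Ku(\cdot,t),
\]
with $C$ independent of $u$. A locally bounded sequence of solutions has a
subsequence converging locally uniformly to a solution.

Consequently, an integral $\int u_\theta\,d\sigma(\theta)$ of nonnegative
solutions in $D\times I$ is a solution if it is finite on $\{x^0\}\times I$.
Indeed, on any compact set the inequalities of Harnack and Caccioppoli bound the
supremum and the energy norm of $u_\theta$ by $Cu_\theta(x^0,t)$, for a suitable
$t$. Hence the weak formulation can be integrated in $\theta$.

\medskip\noindent
{\bf (B)} For $t>0$ the kernel $p$ is positive, continuous and symmetric, and
has the semigroup property. The function $p(\cdot,y,\cdot)$ is a solution in
$(D\times\R)\setminus\{(y,0)\}$. By minimality of $p$, every nonnegative solution
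in $D\times I$ satisfies
\begin{equation}\label{min}
P_{t-s}u(s)\le u(t),\qquad s<t,\quad s,t\in I .
\end{equation}

\noindent
{\bf (C)} If $f\ge0$ is locally bounded and $Gf\not\equiv\infty$, then $Gf$ is a
continuous weak solution of $Lw=f$. Continuous weak supersolutions are
superharmonic. So are their increasing limits, unless identically infinite.

\medskip\noindent
{\bf (D)} The space $D^*$ is compact and metrizable, and $D$ is open and dense in
it. As $y\to\xi\in\partial_MD$, the function
$\cK(\cdot,y)=G(\cdot,y)/G(x^0,y)$ converges locally uniformly to a positive
harmonic function $\cK(\cdot,\xi)$, and $\cK$ is continuous on
$D\times\partial_MD$. By the Riesz--Martin theorem, the formula
\[
h=\int_DG(\cdot,y)\,d\mu(y)+\int_{\partial_mD}\cK(\cdot,\xi)\,d\gamma(\xi)
\]
is a bijection between nonnegative superharmonic functions $h$ and pairs
$(\mu,\gamma)$ for which the right side is not identically infinite. The function
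$h$ is harmonic exactly when $\mu=0$.

\medskip
For the rest of the paper we assume [SSP]. Note that its inequality persists when
$K$ is enlarged.

\begin{Lem}\label{gs}
The number $\lambda_0$ is a simple eigenvalue of $L_D$. Its normalized positive
eigenfunction satisfies $\phi_0\le CG(x^0,\cdot)$ on $D$.
\end{Lem}

\begin{proof}
Put $g=G(x^0,\cdot)$. Given $\varepsilon$, take $K\ni x^0$ as in [SSP], and put
$\chi=1_{D\setminus K}$ and $S=\chi G\chi$. Then $Sg\le\varepsilon g$, so
$\|S\|_{L^2\to L^2}\le\varepsilon$ by Schur's test.

The operator $1_KP_t$ is Hilbert--Schmidt, since $\int_Kp(x,x,2t)\,dx<\infty$.
Also $\|G-P_tG\|_{L^2\to L^2}\le t$ by \eqref{split}. Hence $1_KG$ is compact, and
so is $G-S=1_KG+\chi G1_K$. As $\varepsilon$ is arbitrary, $G=L_D^{-1}$ is
compact. Its kernel is positive, so its norm $1/\lambda_0$ is a simple eigenvalue
with a positive eigenfunction $\phi_0$. This function solves
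$(L-\lambda_0)\phi_0=0$ and is therefore continuous.

Now take $\varepsilon=1/(2\lambda_0)$. We have
\[
\chi\phi_0=f+\lambda_0S(\chi\phi_0),\qquad f=\lambda_0\chi G(1_K\phi_0).
\]
Harnack's inequality for $G(\cdot,y)$ gives $f(y)\le Cg(y)$ for $y$ outside a
compact set. On compact sets $f\le\phi_0\le Cg$, because $g$ is locally bounded
away from zero. Thus $f\le Cg$ on $D$, and the Neumann series yields
$\chi\phi_0=\sum_{j\ge0}(\lambda_0S)^jf\le2Cg$. The bound on $K$ has just been
noted.
\end{proof}

Let $X$ be the weighted $L^1$ space with norm $\|f\|=\int_D|f|\phi_0\,dx$. By
symmetry,
\begin{equation}\label{norm}
\|P_tf\|=e^{-\lambda_0t}\|f\|,\qquad\|Gf\|=\lambda_0^{-1}\|f\|\qquad(f\ge0).
\end{equation}
In particular $P_t$ and $G$ are bounded on $X$. By \eqref{min}, for every
nonnegative solution $u$,
\begin{equation}\label{mono}
t\mapsto e^{\lambda_0t}\|u(t)\|\in[0,\infty]\quad\text{is nondecreasing.}
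\end{equation}
We normalize the elliptic kernels by
\[
k_y=\frac{G(\cdot,y)}{\phi_0(y)}\quad(y\in D),\qquad
k_\xi=\frac{\cK(\cdot,\xi)}{\lambda_0\|\cK(\cdot,\xi)\|}\quad(\xi\in\partial_MD).
\]

\begin{Lem}\label{kconv}
The norm $\|\cK(\cdot,\xi)\|$ is finite and continuous in $\xi$. Moreover,
$\|k_y\|=1/\lambda_0$ for all $y\in D^*$, and $k_y\to k_\xi$ in $X$ as
$D\ni y\to\xi\in\partial_MD$.
\end{Lem}

\begin{proof}
Lemma \ref{gs} and [SSP] give
\[
\int_{D\setminus K}\cK(z,y)\phi_0(z)\,dz\le C\varepsilon,\qquad y\in D\setminus K.
\]
By Fatou's lemma this also holds for $y\in\partial_MD$. As $y\to\xi$ in $D^*$, we
have $\cK(\cdot,y)\to\cK(\cdot,\xi)$ uniformly on $K$, and hence in $X$. For
$y\in D\setminus\{x^0\}$, the identity $G\phi_0=\phi_0/\lambda_0$ shows that $k_y$
too is the positive multiple of $\cK(\cdot,y)$ with norm $1/\lambda_0$. The
assertions follow.
\end{proof}

With this normalization, (D) says that a nonnegative superharmonic function
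$h\in X$ equals $\int k_y\,d\rho(y)$ for exactly one Borel measure $\rho$ on $D^*$
carried by $D\cup\partial_mD$. We call $\rho$ the \emph{representing measure} of
$h$. Its total mass is $\lambda_0\|h\|$, and $\rho(D)=0$ if $h$ is harmonic.

\section{Parabolic Martin kernels and [SIU]}

For $y\in D$ put $q(x,y,t)=p(x,y,t)/\phi_0(y)$, and write $q_y(t)=q(\cdot,y,t)$.
For $y\in D$ and $t>0$, the semigroup property gives
\begin{equation}\label{law}
\|q_y(t)\|=e^{-\lambda_0t},\qquad Gq_y(t)=P_tk_y,\qquad
\int_0^tq_y(r)\,dr+P_tk_y=k_y .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Let $D\ni y_j\to\xi$. For any domain $W\Subset D$, the function $q_{y_j}$ is a
nonnegative solution in $W\times\R$ when $j$ is large. Since $\|q_{y_j}(t)\|\le1$
for all $t$, Harnack's inequality bounds these solutions locally. By (A), a
subsequence converges locally uniformly to a nonnegative solution $v$ in
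$D\times\R$, which vanishes for $t\le0$. Lemma \ref{kconv} and the last identity
in \eqref{law} give
\begin{equation}\label{ident}
\int_0^tv(r)\,dr=k_\xi-P_tk_\xi\quad\text{a.e. in }D,\qquad t>0 .
\end{equation}
As $v$ is continuous, this determines $v$ in terms of $\xi$. Hence the full limit
$q_\xi=v$ exists.

Taking norms in \eqref{ident}, we find
\[
\int_0^t\|q_\xi(r)\|\,dr=\frac{1-e^{-\lambda_0t}}{\lambda_0},\qquad t>0 .
\]
Thus $e^{\lambda_0r}\|q_\xi(r)\|=1$ for almost every $r>0$. By \eqref{mono},
\begin{equation}\label{mass}
\|q_\xi(r)\|=e^{-\lambda_0r}\quad\text{for every }r>0 .
\end{equation}
In particular $q_\xi(t/2)\not\equiv0$ for $t>0$, and Harnack's inequality gives
$q_\xi(t)>0$ on $D$.

Finally, let $\xi_j\to\xi$ in $\partial_MD$. Choose $y_j\in D$ within $1/j$ of
$\xi_j$ such that $|q_{y_j}-q_{\xi_j}|<1/j$ on the $j$th set of a compact
exhaustion of $D\times\R$. Then $y_j\to\xi$, so $q_{\xi_j}\to q_\xi$ locally
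uniformly. This proves joint continuity.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
By Theorem \ref{T2}, for $t>0$ the function $q(x,y,t)/\phi_0(x)$ is positive and
continuous on the compact set $K\times D^*$. It is therefore bounded above and
away from zero.
\end{proof}

\begin{Lem}\label{kernel}
For all $y\in D^*$ and $t\in\R$,
\[
Gq_y(t)+\int_{-\infty}^tq_y(r)\,dr=1_{\{t>0\}}\,k_y\quad\text{on }D .
\]
\end{Lem}

\begin{proof}
For $t\le0$ both sides vanish. For $t>0$ and $y\in D$ use \eqref{law}. If $t>0$
and $y\to\xi\in\partial_MD$, then $q_y(t)\to q_\xi(t)$ in $X$ by \eqref{mass} and
Scheff\'e's lemma. Hence $Gq_\xi(t)=P_tk_\xi$ in $X$, and \eqref{ident} gives the
formula for $\xi$ almost everywhere. It holds everywhere because its three terms
are continuous, the first by (C).
\end{proof}

\section{Integral representations for $I=(0,T)$}

For a nonnegative Borel function $u$ on $D\times(0,T)$ put
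\[
Hu(t)=Gu(t)+\int_0^tu(r)\,dr .
\]
We first record an inversion formula.

\begin{Lem}\label{inv}
For $0<t<T$,
\[
\int_0^tP_{t-r}Hu(r)\,dr=G\int_0^tu(s)\,ds .
\]
\end{Lem}

\begin{proof}
By Tonelli's theorem the left side equals
\[
\int_0^t\Big(P_{t-s}G+\int_s^tP_{t-r}\,dr\Big)u(s)\,ds .
\]
The operator in parentheses is $G$, by \eqref{split}.
\end{proof}

\begin{Lem}\label{flux}
Let $u$ be a nonnegative solution of \eqref{eq}, where $I$ is any open interval.
Then $u(t)\in X$ for all $t\in I$. For $s<t$ in $I$, the function
\[
h_{s,t}=Gu(t)-Gu(s)+\int_s^tu(r)\,dr
\]
is nonnegative and harmonic, and belongs to $X$.
\end{Lem}

\begin{proof}
By [SIU] and \eqref{min},
\[
c_1\phi_0(x^0)\|u(s)\|\le(P_{t-s}u(s))(x^0)\le u(x^0,t)<\infty .
\]
Thus every $u(s)$ lies in $X$, and $h_{s,t}\in X$ by \eqref{norm} and
\eqref{mono}. By (C), $Gu(s)$ is continuous and $LGu(s)=u(s)$. Integrating
\eqref{eq} in time gives $L\int_s^tu(r)\,dr=u(s)-u(t)$ in the weak sense. Hence
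$Lh_{s,t}=0$. Finally, \eqref{split} and \eqref{min} give
\[
Gu(s)=\int_s^tP_{r-s}u(s)\,dr+GP_{t-s}u(s)\le\int_s^tu(r)\,dr+Gu(t).\qedhere
\]
\end{proof}

Put $E=(D\times\{0\})\cup(\partial_mD\times[0,T))$ and
$E_t=\{(y,s)\in E:s<t\}$.

\begin{Lem}\label{meas}
Let $u$ be a nonnegative solution in $D\times(0,T)$. There is exactly one Borel
measure $\sigma$ on $E$ such that
\begin{equation}\label{sigma}
Hu(t)=\int_{E_t}k_y\,d\sigma(y,s),\qquad0<t<T .
\end{equation}
It is finite on each $E_t$.
\end{Lem}

\begin{proof}
By \eqref{norm} and \eqref{mono},
\begin{equation}\label{total}
\lambda_0\|Hu(t)\|=\|u(t)\|+\lambda_0\int_0^t\|u(r)\|\,dr<\infty .
\end{equation}
As $s\downarrow0$, the continuous supersolutions
\[
Gu(s)+h_{s,t}=Gu(t)+\int_s^tu(r)\,dr
\]
increase to $Hu(t)$. So $Hu(t)$ is superharmonic. Let $\sigma_t$ be its
representing measure. Then \eqref{sigma} is equivalent to
\begin{equation}\label{df}
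\sigma(B\times[0,t))=\sigma_t(B)\qquad
\text{for all Borel }B\subset D^*\text{ and }0<t<T,
\end{equation}
where $\sigma$ is extended by zero off $E$. This proves uniqueness and finiteness.

For $s<t$ we have $Hu(t)=Hu(s)+h_{s,t}$. By Lemma \ref{flux}, $\sigma_t-\sigma_s$
is therefore a nonnegative measure carried by $\partial_mD$. Furthermore,
$\|u(s)\|\to\|u(t)\|$ as $s\uparrow t$: Fatou's lemma gives one inequality and
\eqref{mono} the other. Thus the total mass \eqref{total} of $\sigma_t$ is left
continuous, and hence so is each nondecreasing function $t\mapsto\sigma_t(B)$.

Let $\Phi(B,\cdot)$ be the Stieltjes measure on $[0,T)$ with
$\Phi(B,[0,t))=\sigma_t(B)$. It is countably additive in $B$ as well. A finite
nonnegative function of two Borel sets in Polish spaces, countably additive in
each, extends uniquely to a measure on the product \cite[Ch.~2, \S1]{BCR}.
Applying this on each $D^*\times[0,t)$, we obtain a measure $\sigma$ on
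$D^*\times[0,T)$ satisfying \eqref{df}. It is carried by $E$, because every
$\sigma_t$ is carried by $D\cup\partial_mD$ and $\sigma_t(D)$ does not depend on
$t$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Pairs $(\mu,\lambda)$ as in the theorem correspond bijectively to Borel measures
$\sigma=(\phi_0\mu)\otimes\delta_0+\lambda$ on $E$. The right side of \eqref{rep}
is then
\[
u_\sigma(x,t)=\int_Eq(x,y,t-s)\,d\sigma(y,s).
\]
For each $(y,s)\in E$ the integrand is a nonnegative solution in $D\times(0,T)$.
Suppose that $u_\sigma(x^0,t)<\infty$ for all $t$. Then $\sigma$ is $\sigma$-finite,
since the integrand is positive on $E_t$, and $u_\sigma$ is a solution by (A). This
is the converse assertion. Moreover, Lemma \ref{kernel} and Tonelli's theorem give
\begin{equation}\label{Hus}
Hu_\sigma(t)=\int_{E_t}k_y\,d\sigma(y,s).
\end{equation}

Now let $u$ be a nonnegative solution. If $u=u_\sigma$, then by \eqref{Hus}
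$\sigma$ must be the measure of Lemma \ref{meas}. This proves uniqueness.

For existence, take that measure. By Theorem \ref{T2}, $q(x^0,\cdot,t)$ is bounded
on $D$, and $q(x^0,\cdot,\cdot)$ is bounded on $\partial_MD\times[0,t]$. Since
$\sigma(E_t)<\infty$, we get $u_\sigma(x^0,t)<\infty$. So $u_\sigma$ is a solution,
and $Hu_\sigma=Hu$ by \eqref{Hus}. Lemma \ref{inv} yields
\[
G\int_0^tu_\sigma(s)\,ds=G\int_0^tu(s)\,ds,
\]
and the right side belongs to $X$. By uniqueness in (D), for every $t$ we have
$\int_0^tu_\sigma(s)\,ds=\int_0^tu(s)\,ds<\infty$ almost everywhere in $D$. Both
solutions are continuous, so $u_\sigma=u$.
\end{proof}

\section{Integral representations for $I=(-\infty,0)$}

We shall apply Theorem \ref{T3} on $(\tau,0)$ and let $\tau\to-\infty$. The next
lemma controls the initial term. Put $R_t=e^{\lambda_0t}P_t$.

\begin{Lem}\label{doe}
There is $\theta\in(0,1)$ such that, for $0\le f\in X$ and $t>0$,
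\[
\big\|R_tf-\|f\|\phi_0\big\|\le2(1-\theta)^{\lfloor t\rfloor}\|f\| .
\]
\end{Lem}

\begin{proof}
The operators $R_t$ are contractions of $X$ which fix $\phi_0$ and preserve
$\int f\phi_0\,dx$. Let $K$ be a compact set of positive measure. By [SIU], a small
positive multiple $\psi$ of $1_K\phi_0$ satisfies $R_1f\ge\|f\|\psi$ for all
$f\ge0$, and $\theta=\|\psi\|\in(0,1)$. If $w\in X$ and $\int w\phi_0\,dx=0$, then
$\|w^\pm\|=\|w\|/2$, so
\[
R_1w=(R_1w^+-\|w^+\|\psi)-(R_1w^--\|w^-\|\psi).
\]
Each bracket is nonnegative and has norm $(1-\theta)\|w\|/2$. Thus
$\|R_1w\|\le(1-\theta)\|w\|$. Iterate this, starting from $w=f-\|f\|\phi_0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
The converse assertion follows from (A). Let $u$ be a nonnegative solution, and let
$\rho_{s,t}$ be the representing measure of $h_{s,t}$ for $s<t<0$.

Apply Theorem \ref{T3} on $(\tau,0)$, and call the resulting pair
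$(\mu^\tau,\lambda^\tau)$. On this interval the function $Hu(t)$ becomes
$Gu(\tau)+h_{\tau,t}$. Hence \eqref{df} shows that $d\mu^\tau=u(x,\tau)\,dx$ and
$\lambda^\tau(B\times[\tau,t))=\rho_{\tau,t}(B)$. Since
$h_{\tau,t}=h_{\tau,s}+h_{s,t}$, we get
\[
\lambda^\tau(B\times[s,t))=\rho_{s,t}(B),\qquad\tau\le s<t<0 .
\]
The right side does not involve $\tau$. So the $\lambda^\tau$ are restrictions of
one measure $\lambda$, carried by $\partial_mD\times(-\infty,0)$, and
\begin{equation}\label{tau}
u(t)=P_{t-\tau}u(\tau)+\int_{\partial_MD\times[\tau,t)}q_\xi(t-s)\,d\lambda(\xi,s).
\end{equation}

Let $\tau\to-\infty$. By \eqref{mono}, $e^{\lambda_0\tau}\|u(\tau)\|$ decreases to
some $\alpha\ge0$. Lemma \ref{doe} then gives
\[
P_{t-\tau}u(\tau)=e^{-\lambda_0t}R_{t-\tau}\big(e^{\lambda_0\tau}u(\tau)\big)
\longrightarrow\alpha e^{-\lambda_0t}\phi_0\quad\text{in }X .
\]
The integral in \eqref{tau} increases to the integral in \eqref{anc}. The latter is
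at most $u$, so it is a solution by (A), and in particular continuous. Thus
\eqref{anc} holds for each $t$ almost everywhere in $D$, and hence everywhere.

For uniqueness, suppose that any pair $(\alpha,\lambda)$ as in the theorem
represents $u$. The solution $e^{-\lambda_0t}\phi_0$ contributes zero to $h_{s,t}$.
By Lemma \ref{kernel}, the solution $q_\xi(\cdot-r)$ contributes
$1_{\{s\le r<t\}}k_\xi$. Therefore Tonelli's theorem gives
\[
Gu(t)+\int_s^tu(r)\,dr=Gu(s)+\int_{\partial_MD\times[s,t)}k_\xi\,d\lambda(\xi,r).
\]
It follows that $\lambda(B\times[s,t))=\rho_{s,t}(B)$ for all $s<t<0$. So $u$
determines $\lambda$, and then \eqref{anc} determines $\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR} G. Armstrong, K. Bogdan and A. Rutkowski, Caloric functions and
boundary regularity for the fractional Laplacian in Lipschitz open sets,
arXiv:2403.03840.

\bibitem{Ar} D. G. Aronson, Non-negative solutions of linear parabolic equations,
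Ann. Scuola Norm. Sup. Pisa (3) 22 (1968), 607--694.

\bibitem{BD} R. Ba\~nuelos and B. Davis, Heat kernel, eigenfunctions, and
conditioned Brownian motion in planar domains, J. Funct. Anal. 84 (1989), 188--200.

\bibitem{BCR} C. Berg, J. P. R. Christensen and P. Ressel, \emph{Harmonic Analysis
on Semigroups}, Springer, 1984.

\bibitem{Br} M. Brelot, \emph{On Topologies and Boundaries in Potential Theory},
Lecture Notes in Math. 175, Springer, 1971.

\bibitem{CGV} H. Chan, D. G\'omez-Castro and J. L. V\'azquez, Singular solutions for
fractional parabolic boundary value problems, arXiv:2007.13391.

\bibitem{DK} B. E. J. Dahlberg and C. E. Kenig, Nonnegative solutions of the
initial-Dirichlet problem for generalized porous medium equations in cylinders,
J. Amer. Math. Soc. 1 (1988), 401--412.

\bibitem{GG} R. K. Getoor and J. Glover, Riesz decompositions in Markov process
theory, Trans. Amer. Math. Soc. 285 (1984), 107--132.

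\bibitem{HH} R.-M. Herv\'e and M. Herv\'e, Les fonctions surharmoniques associ\'ees
\`a un op\'erateur elliptique du second ordre \`a coefficients discontinus,
Ann. Inst. Fourier 19 (1969), 305--359.

\bibitem{HC} K. M. Hui and K.-S. Chou, Nonnegative solutions of the heat equation in
a cylindrical domain and Widder's theorem, arXiv:2210.10954.

\bibitem{IM} K. Ishige and M. Murata, Uniqueness of nonnegative solutions of the
Cauchy problem for parabolic equations on manifolds or domains, Ann. Scuola Norm.
Sup. Pisa Cl. Sci. (4) 30 (2001), 171--223.

\bibitem{Ma} R. S. Martin, Minimal positive harmonic functions, Trans. Amer. Math.
Soc. 49 (1941), 137--172.

\bibitem{MM} P. J. Mendez-Hernandez and M. Murata, Semismall perturbations,
semi-intrinsic ultracontractivity, and integral representations of nonnegative
solutions for parabolic equations, arXiv:0905.2617.

\bibitem{Mu90} M. Murata, On construction of Martin boundaries for second order
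elliptic equations, Publ. RIMS Kyoto Univ. 26 (1990), 585--627.

\bibitem{Mu97} M. Murata, Semismall perturbations in the Martin theory for elliptic
equations, Israel J. Math. 102 (1997), 29--60.

\bibitem{Mu07} M. Murata, Integral representations of nonnegative solutions for
parabolic equations and elliptic Martin boundaries, J. Funct. Anal. 245 (2007),
177--212.

\bibitem{Pie} M. Pierre, Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$
with initial datum a measure, Nonlinear Anal. 6 (1982), 175--187.

\bibitem{Pi99} Y. Pinchover, Maximum and anti-maximum principles and eigenfunctions
estimates via perturbation theory of positive solutions of elliptic equations,
Math. Ann. 314 (1999), 555--590.

\end{thebibliography}

\end{document}
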